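# Complete Graphical Characterization and Construction of Adjustment Sequences in Ancestral Graphs with Selection Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perković, Textor, Kalisch and Maathuis characterized valid covariate adjustment in directed acyclic graphs (DAGs), maximal ancestral graphs (MAGs) and their Markov equivalence classes (CPDAGs and PAGs). Their theorem concerns adjustment in a single stage and excludes selection variables. We remove both restrictions. We give a criterion that is sound and complete for adjustment in any number of stages, that is, for the g-formula, in all four graph classes. The MAGs and PAGs may hide both confounders and selection variables. For a given order of the exposures, we construct in polynomial time a valid sequence of covariate sets whenever one exists. Deciding whether some order admits such a sequence is NP-complete.

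**Keywords:** causal effects, ancestral graphs, covariate adjustment, g-formula, selection bias

## 1 Introduction

Suppose that a covariate transmits the effect of one exposure and confounds the effect of a second. An ordinary adjustment set can then neither contain it nor omit it. The g-formula of Robins (1986) resolves this by adjusting in stages, so that the covariate enters after the first exposure and before the second. The analyst must still decide which covariates to use at each stage. Often the causal structure is known only up to Markov equivalence, and the sample has been selected in an unknown way.

Adjustment in one stage was characterized for DAGs by Shpitser et al. (2010), for MAGs by van der Zander et al. (2019), and for all four graph classes by Perković et al. (2018, Theorem 5), who left selection variables open. LaPlante and Perković (2024) treated conditional effects. For several stages, Pearl and Robins (1995) gave a sufficient condition. Jung et al. (2024) gave a complete criterion and a construction. Both of these sequential results require the causal diagram to be known.

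| | DAG | MAG | CPDAG | PAG | Several stages | Selection |
|---|---|---|---|---|---|---|
| Shpitser et al. (2010) | ⇔ | | | | | |
| van der Zander et al. (2019) | ⇔ | ⇔ | | | | |
| Perković et al. (2018) | ⇔ | ⇔ | ⇔ | ⇔ | | |
| Pearl and Robins (1995) | ⇒ | | | | yes | |
| Jung et al. (2024) | ⇔ | | | | yes | |
| **Theorem 5 below** | ⇔ | ⇔ | ⇔ | ⇔ | yes | yes |

*Table 1: Adjustment criteria. The symbol ⇒ means sound, and ⇔ means sound and complete.*

A related line of work asks whether an effect is identified by any formula at all. Jaber et al. (2022) answer this for PAGs. Chen and Mooij (2026) allow selection, with the same target as ours, and give a complete calculus and identification algorithm. They also derive an adjustment criterion, so our one-stage case overlaps with their work. An identification algorithm returns one formula, however, and does not decide whether a given formula is correct (Freni et al., 2026a).

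Theorem 5 decides this for every g-formula in all four graph classes. To our knowledge, it is the first complete criterion for sequential adjustment in CPDAGs, MAGs or PAGs, even without selection. For a known DAG without selection, it covers the same ground as Jung et al. (2024), and we do not claim that case as new. Theorem 12 gives an explicit valid sequence whenever there is one. Theorem 13 shows that choosing the order of the exposures is NP-complete.

The main step is Lemma 10, which carries validity from one DAG to the infinitely many DAGs that a MAG or PAG represents. We show that validity is detected by one regression slope in linear Gaussian models. We then compute that slope in two parametrizations of the same distribution.

## 2 Preliminaries

Sets of nodes are bold and graphs are calligraphic. Proofs not given in the main text are in the appendix.

**Nodes and edges.** Each end of an edge carries an arrowhead, a tail or a circle, and $*$ stands for any of these. An edge with two tails is *undirected*. Parents, ancestors and descendants ($\mathrm{Pa}$, $\mathrm{An}$, $\mathrm{De}$) refer to directed edges. A node is its own ancestor and descendant.

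**Paths and walks.** A *walk* is a sequence of successively adjacent nodes, and a *path* is a walk without repetitions. We write $-p$ for the reverse of $p$ and $\oplus$ for concatenation. An interior position is a *collider* if both of its edges have an arrowhead there. A path is *unshielded* if no two nodes at distance two along it are adjacent. It is *possibly directed* if no arrowhead on it points towards its start, so undirected edges are allowed. A walk from $\mathbf X$ is *proper* if only its first position is in $\mathbf X$.

**Causal DAGs.** The nodes of a DAG are divided into observed nodes $\mathbf V$, latent nodes $\mathbf L$ and selection nodes $\mathbf S$. A density $f$ is *consistent* with the DAG if it is positive and factorizes according to it. Interventions are defined by the truncated factorization (Pearl, 2009). The data follow $f(\mathbf v\mid\mathbf s)$. We take selection nodes to be childless, since the fixed value $\mathbf s$ can be substituted into the factors of any children.

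**Open walks.** A walk in a DAG is *open given* $\mathbf C$ if its colliders are exactly its interior positions in $\mathbf C\cup\mathbf S$. It is *open* if it is open given $\emptyset$. Two nodes outside $\mathbf C\cup\mathbf S$ are d-connected given $\mathbf C\cup\mathbf S$ if and only if a walk between them is open given $\mathbf C$ (Koster, 2002).

**Maximal ancestral graphs.** A path between observed nodes $A,B$ of a DAG $\mathcal D$ is *inducing* if each interior node is latent or a collider, and each collider is in $\mathrm{An}(\{A,B\}\cup\mathbf S)$. The MAG of $\mathcal D$ has node set $\mathbf V$ and joins $A$ and $B$ when such a path exists. The mark at $A$ is a tail if $A\in\mathrm{An}(\{B\}\cup\mathbf S)$, and an arrowhead otherwise (Richardson and Spirtes, 2002). MAGs are *ancestral*: no arrowhead points from a node to one of its ancestors, and no endpoint of an undirected edge carries an arrowhead.

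**Markov equivalence.** A CPDAG describes a Markov equivalence class of DAGs with $\mathbf L=\mathbf S=\emptyset$, and a PAG describes a class of MAGs. Each shows the marks common to all *members* of the class and has circles elsewhere. A DAG *represents* itself, and a CPDAG represents its members. A MAG represents all DAGs of which it is the MAG. A PAG represents all DAGs represented by its members. A MAG or PAG is *plain* if it has no undirected edge and no edge with one tail and one circle. These are the MAGs and PAGs of Perković et al. (2018).

**Reference DAGs.** The *canonical DAG* of a MAG replaces each $A\leftrightarrow B$ by $A\leftarrow L_{AB}\to B$ with $L_{AB}$ latent, and each $A-B$ by $A\to S_{AB}\leftarrow B$ with $S_{AB}$ a selection node. A *reference DAG* of $\mathcal G$ is:

- $\mathcal G$ itself, if $\mathcal G$ is a DAG;
- any member, if $\mathcal G$ is a CPDAG;
- the canonical DAG, if $\mathcal G$ is a MAG;
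- the canonical DAG of any member, if $\mathcal G$ is a PAG.

**Visible edges.** Every directed edge of a CPDAG is *visible*. In a MAG or PAG, $A\to B$ is visible if it has a *witness* (Zhang, 2008a). This is a path $Q_0\,{*}{\to}\,Q_1\leftrightarrow\dots\leftrightarrow Q_m=A$, with $m\ge1$, such that $Q_1,\dots,Q_m$ are parents of $B$ and $Q_0\neq B$ is not adjacent to $B$.

## 3 The Generalized Sequential Adjustment Criterion

From now on, $\mathcal G$ is a DAG, CPDAG, MAG or PAG. The exposures $\mathbf X$ and the responses $\mathbf Y$ are disjoint nonempty subsets of $\mathbf V$, and $\mathbf X$ is partitioned into stages $\mathbf X_1,\dots,\mathbf X_k$. A *sequence* $\mathbf Z=(\mathbf Z_1,\dots,\mathbf Z_k)$ consists of disjoint, possibly empty subsets of $\mathbf V\setminus\mathbf X$. We write $\mathbf Z_{\le i}=\mathbf Z_1\cup\dots\cup\mathbf Z_i$, and similarly for other ranges. Put
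$$\mathbf C_i=\mathbf Z_{\le i}\cup\mathbf X_{<i},\qquad \mathbf Z_{k+1}=\mathbf Y\setminus\mathbf Z_{\le k}.$$
Responses may serve as covariates, and the stages need not follow a causal order.

**Definition 1 (Adjustment sequence).** $\mathbf Z$ is an adjustment sequence relative to $(\mathbf X,\mathbf Y)$ in $\mathcal G$ if, for every density $f$ consistent with a DAG represented by $\mathcal G$,
$$f(\mathbf y\mid do(\mathbf x),\mathbf s)=\int\prod_{i=1}^{k+1}f(\mathbf z_i\mid\mathbf z_{<i},\mathbf x_{<i},\mathbf s)\;d(\mathbf z_{\le k}\setminus\mathbf y)\tag{1}$$
almost everywhere. A factor with $\mathbf Z_i=\emptyset$ equals one.

For $k=1$, $\mathbf S=\emptyset$ and $\mathbf Y\cap\mathbf Z_1=\emptyset$, this is the usual notion of an adjustment set. Section 5 explains why the left side conditions on $\mathbf s$.

**Definition 2 (Amenability).** A CPDAG, MAG or PAG is amenable if the first edge of each proper possibly directed path from $\mathbf X$ to $\mathbf Y$ is directed and visible. A DAG is amenable if no proper open walk from $\mathbf X$ to $\mathbf Y$ starts with an edge into a node of $\mathbf X\cap\mathrm{An}(\mathbf S)$.

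The first part is the definition of Perković et al. (2018), applied also to graphs that are not plain. The second part holds automatically if no exposure affects selection.

**Definition 3 (Causal walk).** In a DAG, a causal walk is a proper open walk from $\mathbf X$ to $\mathbf Y$ whose first edge is out of $\mathbf X$. A walk *ends causally* if its part from its last visit to $\mathbf X$ onwards is a causal walk.

If $\mathbf S=\emptyset$, the causal walks are the proper directed paths from $\mathbf X$ to $\mathbf Y$.

**Definition 4 (Generalized sequential adjustment criterion).** Fix a reference DAG of $\mathcal G$. The sequence $\mathbf Z$ satisfies the criterion if the following hold.

- **(Amenability)** $\mathcal G$ is amenable.
- **(Forbidden set)** For each $i\le k$, no causal walk from $\mathbf X_i$ in the reference DAG contains a node of $\mathbf Z_{\le i}$.
- **(Blocking)** For each $i\le k$, every walk from $\mathbf X_i$ to $\mathbf Y\setminus\mathbf C_i$ in the reference DAG that is open given $\mathbf C_i$ ends causally.

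**Theorem 5.** *Let $\mathcal G$ be a DAG, CPDAG, MAG or PAG. Then $\mathbf Z$ is an adjustment sequence relative to $(\mathbf X,\mathbf Y)$ in $\mathcal G$ if and only if it satisfies the generalized sequential adjustment criterion. In particular, the choice of reference DAG does not matter. For a plain MAG or PAG, the equivalence also holds if Definition 1 is restricted to DAGs without selection nodes.*

For computation it is convenient to replace the walks by d-separations.

**Definition 6 (Causal nodes and their inputs).** In a DAG, let $\mathbf F_i$ be the set of nodes outside $\mathbf X\cup\mathbf S$ that lie on causal walks from $\mathbf X_{\ge i}$. Let
$$\mathbf U_i=(\mathbf Y\cup\mathrm{Pa}(\mathbf F_i))\setminus(\mathbf F_i\cup\mathbf X).$$

**Theorem 7.** *The criterion is unchanged if the forbidden set and blocking conditions are replaced by the following, for each $i\le k$ in the reference DAG.*

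- **(Descendants)** $(\mathbf C_i\cup\mathbf X_i)\cap\mathrm{De}(\mathbf F_i)=\emptyset$.
- **(Separation)** $\mathbf C_i\cup\mathbf S$ *d-separates* $\mathbf X_i$ *from* $\mathbf U_i\setminus\mathbf C_i$.

### 3.1 Examples

**Example 1.** Consider the PAG with the undirected cycle $A_1-A_2-A_3-A_4-A_1$, which reveals selection, and the edges
$$A_1\to X_1\to Z\to X_2\to Y,\quad Z\to Y,\quad A_3\to Y,\quad B_1\,{\circ}{\to}\,X_1,\quad B_2\,{\circ}{\to}\,X_2.$$
It is amenable relative to $(\{X_1,X_2\},Y)$, because $B_1$ makes $X_1\to Z$ visible and $B_2$ makes $X_2\to Y$ visible.

No one-stage adjustment is valid, since $X_2$ descends from $Z\in\mathbf F_1$. With stages $\{X_1\},\{X_2\}$, we have $\mathbf U_1=\{A_3\}$ and $\mathbf U_2=\{A_3,Z\}$. By Theorem 7, $(\{A_2,A_4\},\{Z\})$ is an adjustment sequence. The sequence $(\{A_2\},\{Z\})$ is not, because it leaves $X_1\leftarrow A_1-A_4-A_3\to Y$ open.

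**Example 2.** Consider the DAG with edges $X\to S\leftarrow Z\to Y$ and $X\to Y$, where $S$ is a selection node. The empty set is valid. The set $\{Z\}$ is not, although $Z$ is not a descendant of $X$, because $X\to S\leftarrow Z\to Y$ is a causal walk.

### 3.2 Proof of Theorem 5

We use three lemmas. The first is proved in Appendix D and the other two in Appendix B.

**Lemma 8.** *For a DAG $\mathcal D$, the following are equivalent:*

1. *$\mathbf Z$ is an adjustment sequence in $\mathcal D$.*
2. *$\mathcal D$ is amenable, and the forbidden set and blocking conditions hold.*
3. *$\mathcal D$ is amenable, and the descendants and separation conditions hold.*

**Lemma 9.** *Let $\mathcal G$ be a CPDAG, MAG or PAG that is not amenable. Then each sequence violates the forbidden set or blocking condition in some DAG represented by $\mathcal G$. If $\mathcal G$ is plain, this DAG can be chosen without selection nodes.*

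**Lemma 10.** *Let $\mathcal G$ be an amenable CPDAG, MAG or PAG.*

1. *Every DAG represented by $\mathcal G$ is amenable.*
2. *If the forbidden set and blocking conditions hold in a reference DAG, they hold in every DAG represented by $\mathcal G$.*

**Proof of Theorems 5 and 7.** Lemma 8 covers DAGs, so let $\mathcal G$ be of another type. If the criterion holds, Lemmas 10 and 8 give (1) in every represented DAG. If $\mathcal G$ is not amenable, Lemmas 9 and 8 give a represented DAG in which (1) fails. If another condition is violated, (1) fails in the reference DAG by Lemma 8, and this DAG is represented by $\mathcal G$.

A plain graph has a reference DAG without selection nodes (for PAGs, see Lemma 18(2)). So for plain graphs, neither counterexample needs selection. Theorem 7 follows from Lemma 10(1) and Lemma 8. ∎

## 4 Constructing Adjustment Sequences

Let $\mathbf O\subseteq\mathbf V\setminus\mathbf X$ be the set of covariates that may be used. It suffices to test one sequence, as is also the case in the settings of Pearl and Robins (1995), Perković et al. (2018) and Jung et al. (2024).

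**Definition 11 (Constructive sequence).** In a reference DAG, put $\mathbf W_0=\emptyset$ and
$$\mathbf W_i=\big(\mathbf O\cap\mathrm{An}(\mathbf X_{\le i}\cup\mathbf U_i\cup\mathbf S)\big)\setminus\mathrm{De}(\mathbf F_i).$$
The constructive sequence is $\mathbf Z^*_i=\mathbf W_i\setminus\mathbf W_{i-1}$, for $i=1,\dots,k$.

**Theorem 12.** *For given stages, there is an adjustment sequence using only nodes of $\mathbf O$ if and only if $\mathbf Z^*$ is one.*

The answer can depend on the order of the exposures. Dawid and Didelez (2010, Section 9.2) observed this for their sufficient condition and noted that they had no method for finding a suitable order. For exact validity, that problem is hard.

**Theorem 13.** *Given a DAG with latent nodes and sets $\mathbf X,\mathbf Y$, it is NP-complete to decide whether some division of $\mathbf X$ into ordered stages admits an adjustment sequence. This holds even if $\mathbf S=\emptyset$ and $|\mathbf Y|=1$.*

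### 4.1 Proof of Theorem 12

We first check that $\mathbf W_i\subseteq\mathbf W_{i+1}$, so that $\mathbf Z^*_{\le i}=\mathbf W_i$. By Lemma 23, each $U\in\mathbf U_i$ has a directed path avoiding $\mathbf X$ to $\mathbf S$ or to $\mathbf Y$. In the second case, the last node of this path outside $\mathbf F_{i+1}$ is in $\mathbf U_{i+1}$. Hence $\mathbf U_i\subseteq\mathrm{An}(\mathbf U_{i+1}\cup\mathbf S)$. Together with $\mathbf F_{i+1}\subseteq\mathbf F_i$, this gives the inclusion.

Now let $\mathbf Z$ be an adjustment sequence within $\mathbf O$. By Theorems 5 and 7, $\mathcal G$ is amenable and $\mathbf X_{\le i}\cap\mathrm{De}(\mathbf F_i)=\emptyset$. Thus $\mathbf Z^*$ satisfies the descendants condition.

Fix $i$, give each node of $\mathbf U_i$ a new child, and call the set of these children $\mathbf U'$. The separation condition says exactly that $\mathbf C_i\cup\mathbf S$ d-separates $\mathbf X_i$ from $\mathbf U'$. Apply Lemma 19 with $\mathbf I=\mathbf X_{<i}\cup\mathbf S$ and $\mathbf J=\mathbf I\cup(\mathbf O\setminus\mathrm{De}(\mathbf F_i))$. It shows that $\mathbf I\cup\mathbf W_i$ also d-separates these sets. So $\mathbf Z^*$ satisfies the separation condition. The converse is immediate. ∎

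### 4.2 Implementation

Amenability is checked by graph searches, including one search for a witness per edge out of $\mathbf X$. Lemma 18(2) provides a reference DAG. If that DAG has $n$ nodes and $m$ edges, each set $\mathbf F_i$ is found by two reachability searches (Lemma 23). Testing the conditions of Theorem 7 and building $\mathbf Z^*$ then take $O(k(n+m))$ time.

## 5 Relationship to One-stage Criteria

**Corollary 14.** *In a plain MAG or PAG, a set satisfies the generalized adjustment criterion of Perković et al. (2018) if and only if it is disjoint from $\mathbf X\cup\mathbf Y$ and satisfies Definition 4 with $k=1$. Such a set remains valid for $f(\mathbf y\mid do(\mathbf x),\mathbf s)$ under hidden selection.*

**Proof.** By their Theorem 5 and ours, both criteria characterize validity in the represented DAGs without selection nodes. Our theorem then gives validity in all represented DAGs. ∎

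Since responses may be covariates, we also obtain conditional effects. For $k=1$ and no selection, the next formula is the one studied by LaPlante and Perković (2024).

**Corollary 15.** *Let $\mathcal G$ be a CPDAG, MAG or PAG. Let $\mathbf W$ be disjoint from $\mathbf X\cup\mathbf Y\cup\mathbf Z_{\le k}$, with no possibly directed path from $\mathbf X$ to $\mathbf W$. Then (1), with every density also conditioned on $\mathbf w$, holds in all represented DAGs if and only if $(\mathbf Z_1\cup\mathbf W,\mathbf Z_2,\dots,\mathbf Z_k)$ satisfies the criterion relative to $(\mathbf X,\mathbf Y\cup\mathbf W)$.*

**Proof.** A causal walk to $\mathbf W$ in a reference DAG would give a possibly directed path in $\mathcal G$. Hence the one-stage sequence $(\mathbf W)$ satisfies the criterion relative to $(\mathbf X,\mathbf W)$ vacuously, and $f(\mathbf w\mid do(\mathbf x),\mathbf s)=f(\mathbf w\mid\mathbf s)$. Multiplying the conditional formula by this positive density gives (1) for $\mathbf Y\cup\mathbf W$. ∎

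Correa and Bareinboim (2017) recover the population effect $f(\mathbf y\mid do(\mathbf x))$ when the position of the selection node is known. From a MAG or PAG with unrestricted hidden selection, this is never possible. Adding $Y\leftarrow L\to S$, with a new latent node $L$ and a new selection node $S$, leaves the MAG unchanged. One can then alter the population law of $Y$ while keeping $f(\mathbf v\mid\mathbf s)$ fixed. This is why Definition 1 conditions on $\mathbf s$.

## 6 Discussion

Uncertainty about the causal structure affects sequential adjustment only through amenability, which depends on neither the covariates nor the stages. Once amenability holds, a single DAG decides the question for the whole class.

Our results do not cover effects that are identified only by other formulas, or equivalence classes restricted by background knowledge. Corollary 15 also excludes conditioning on observed variables that the exposures may affect. Choosing the most efficient valid sequence is a further problem that we do not address.

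## Appendix A: Preliminaries

A path $\langle Q_0,Q_1,\dots,Q_m,V,T\rangle$ with $m\ge1$ is *discriminating* for $V$ if $Q_0$ is not adjacent to $T$, and $Q_1,\dots,Q_m$ are colliders on the path and parents of $T$. In an ancestral graph, a path is *inducing* if each interior node is a collider and an ancestor of an endpoint.

In a DAG, inducing walks are defined like inducing paths. All nodes of an inducing walk between $A\ne B$ lie in $\mathrm{An}(\{A,B\}\cup\mathbf S)$. Cutting out loops therefore turns it into an inducing path.

**Lemma 16 (Richardson and Spirtes, 2002, Sections 4, 6 and 8).**

1. *An ancestral graph is a MAG if and only if no inducing path joins nonadjacent nodes. Every MAG represents its canonical DAG.*
2. *For a density consistent with a DAG, the law of $\mathbf V$ given $\mathbf S$ is Markov with respect to the MAG of that DAG.*
3. *The centered nonsingular Gaussian laws that are Markov with respect to a MAG are exactly the following. Each node satisfies $V=\sum_{P\in\mathrm{Pa}(V)}\beta_{VP}P+e_V$, with centered jointly Gaussian errors. The errors of nodes without arrowheads have a positive definite precision matrix $\Lambda$, supported on the diagonal and the undirected edges. The other errors are independent of these and have a positive definite covariance matrix $\Omega$, supported on the diagonal and the bidirected edges.*

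**Lemma 17 (Spirtes and Richardson, 1997; see Zhang, 2008b, and Ali et al., 2009).** *Two MAGs are Markov equivalent if and only if they have the same adjacencies and unshielded colliders, and whenever a path is discriminating for $V$ in both, $V$ is a collider on it in both or in neither.*

**Lemma 18 (Meek, 1995; Zhang, 2008b).** *Let $\mathcal G$ be a CPDAG or PAG.*

1. *If $A\,{*}{\to}\,B\,{\circ}{-}{*}\,C$, then $A\,{*}{\to}\,C$. If moreover $A\to B$, the edge between $A$ and $C$ has no arrowhead at $A$.*
2. *The ${\circ}{-}{\circ}$ edges form a chordal graph. Orienting it acyclically without unshielded colliders, and turning ${\circ}{\to}$ and ${-}{\circ}$ into $\to$, gives a member of $\mathcal G$.*

Maximum cardinality search gives such an orientation (Tarjan and Yannakakis, 1984). In each component of the chordal graph, any node can be placed first and any of its neighbors second.

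**Lemma 19 (van der Zander et al., 2019).** *Let $\mathbf I\subseteq\mathbf J$ be disjoint from $\mathbf A\cup\mathbf B$. If some $\mathbf C$ with $\mathbf I\subseteq\mathbf C\subseteq\mathbf J$ d-separates $\mathbf A$ and $\mathbf B$, then so does $\mathbf J\cap\mathrm{An}(\mathbf A\cup\mathbf B\cup\mathbf I)$.*

**Linear models.** In a *small linear model* on a DAG, each node is a linear combination of its parents plus independent standard Gaussian noise, with coefficients near zero. The *weight* of a walk is the product of its edge coefficients, multiplied by $-1$ for each collider. Let $w_{\mathbf C}(A,B)$ be the total weight of the walks from $A$ to $B$ that are open given $\mathbf C$, including the walk of length zero if $A=B$. The series converges absolutely near zero. The next lemma is a conditional form of Wright's rule; see Draisma et al. (2013) for related expansions.

**Lemma 20.** *Let $B\notin\mathbf C\cup\mathbf S$.*

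1. *If $A\notin\mathbf C\cup\mathbf S$, then $w_{\mathbf C}(A,B)=\mathrm{Cov}(A,B\mid\mathbf C,\mathbf S)$. Otherwise $w_{\mathbf C}(A,B)$ is the coefficient of $A$ in $E[B\mid\mathbf C,\mathbf S]$.*
2. *Walks in this series with the same monomial have the same sign. So no nonempty family of them has total weight identically zero.*

**Proof.** Let $\Theta_{WV}$ be the coefficient of $V\to W$. Index $\mathbf C\cup\mathbf S$ by $c$ and the other nodes by $n$. The precision matrix is $K=(\mathrm{Id}-\Theta)^\top(\mathrm{Id}-\Theta)$. The matrix $\Gamma=(\mathrm{Id}-\Theta_{nn})^{-1}(\mathrm{Id}-\Theta_{nn})^{-\top}$ sums the collider-free walks within $n$.

Put $N=-\Gamma\Theta_{cn}^\top\Theta_{cn}$. Since $K_{nn}=\Gamma^{-1}+\Theta_{cn}^\top\Theta_{cn}$, the conditional covariance and regression matrices are
$$K_{nn}^{-1}=\sum_{r\ge0}N^r\Gamma,\qquad -K_{nn}^{-1}K_{nc}=\sum_{r\ge0}N^r\big[(\mathrm{Id}-\Theta_{nn})^{-1}\Theta_{nc}+\Gamma\Theta_{cn}^\top-\Gamma\Theta_{cn}^\top\Theta_{cc}\big].$$
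Each factor $N$ appends one collider and one collider-free stretch. The bracket lists the possible starts $c\to n$, $c\leftarrow n$ and $c\to c\leftarrow n$. This proves (1).

For (2), a walk has $\lfloor h/2\rfloor$ colliders, where $h$ counts its edges with head in $\mathbf C\cup\mathbf S$, with multiplicity. The monomial determines $h$. ∎

**Two slopes.** In a centered linear Gaussian model, write the mean of the left side of (1) as $\tau\mathbf x+\gamma\mathbf s$, and the mean of the right side as $\alpha\mathbf x+\delta\mathbf s$. The matrix $\alpha$ is built from regression coefficients, so it is a rational function $\alpha(\Sigma)$ of $\Sigma=\mathrm{Cov}(\mathbf V\mid\mathbf S)$.

In a small linear model, apply Lemma 20 with $\mathbf C=\mathbf X$ after deleting the edges into $\mathbf X$. It shows that $\tau_{YX}$ is the total weight of the causal walks from $X$ to $Y$. Likewise, $\gamma_{YS}$ is the total weight of the open walks from $S$ to $Y$ that avoid $\mathbf X$. A walk that ends causally splits uniquely at its last visit to $\mathbf X$, and its weight is the product of the weights of the two parts.

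## Appendix B: Proofs for Section 3

Steps 2 and 3 below extend arguments of Perković et al. (2018) and Zhang (2008a), respectively, to graphs with selection.

**Proof of Lemma 9.** Take a proper possibly directed path $p=\langle X,V_1,\dots,V_n\rangle$ to $\mathbf Y$ that does not start with a visible edge, with $X\in\mathbf X_i$. Choose it as short as possible for the given $X$ and $V_1$.

*Step 1: CPDAGs, and the shape of $p$.* Let $\mathcal G$ be a CPDAG or PAG. An edge of type $-$ or ${-}{\circ}$ is undirected in some member, so its endpoints carry no arrowheads in $\mathcal G$.

We claim that $\langle V_1,\dots,V_n\rangle$ is unshielded. Otherwise, by minimality, it has consecutive nodes $A,B,C$ with $C\,{*}{\to}\,A$. Then $A\,{\circ}{-}{*}\,B$ or $A\to B$. In the first case, Lemma 18(1) gives $C\,{*}{\to}\,B$, although $p$ is possibly directed. In the second case, either $B\to C$, and the members are not ancestral, or $B\,{\circ}{-}{*}\,C$, and Lemma 18(1) excludes the arrowhead at $A$. This proves the claim.

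In a CPDAG, $p$ starts with $X\,{\circ}{-}{\circ}\,V_1$. Place these two nodes first in their component, in either order. As no new unshielded colliders arise, we get members containing $X\to V_1\to\dots\to V_n$ and $X\leftarrow V_1\to\dots\to V_n$. If $p$ meets $\mathbf Z_{\le i}$, the first violates the forbidden set condition. Otherwise the second violates the blocking condition.

*Step 2: from a PAG to a MAG that is not amenable.* Let $\mathbf T=\emptyset$ if $\mathcal G$ is plain. Otherwise let $\mathbf T$ be the set of nodes without arrowheads in $\mathcal G$. By Step 1 and Lemma 18(1), an edge without arrowheads either lies within $\mathbf T$, or is a ${\circ}{-}{\circ}$ edge with neither end in $\mathbf T$.

Form a member $\mathcal H$ by Lemma 18(2), with $X$ first in its component. If $X\,{\circ}{-}{\circ}\,V_1$, place $V_1$ second. If $X\,{*}{\to}\,V_1$, place $V_1$ first in its own component. That component does not contain $X$, because by Lemma 18(1) the arrowhead from $X$ propagates along ${\circ}{-}{\circ}$ paths.

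Obtain $\mathcal M$ from $\mathcal H$ by making all edges within $\mathbf T$ undirected. In $\mathcal H$, nodes of $\mathbf T$ have no bidirected edges and no parents outside $\mathbf T$, and they are not unshielded colliders. So $\mathcal M$ is ancestral and has the same unshielded colliders as $\mathcal H$. Its inducing paths are inducing in $\mathcal H$, so it is a MAG. A collider for which a path is discriminating has a bidirected edge and hence lies outside $\mathbf T$. By Lemma 17, $\mathcal M$ is a member.

In $\mathcal M$, each edge of $p$ is undirected or points forwards. Only the ${\circ}{-}{\circ}$ edges outside $\mathbf T$ need checking. If such an edge is the first or second edge of $p$, it points forwards by our choice of order. Later ones do so by induction, since they would otherwise create a new unshielded collider.

Suppose that the first edge is visible in $\mathcal M$, and take a shortest witness $\langle Q_0,\dots,Q_m=X\rangle$. All bidirected edges of $\mathcal M$, and all its arrowheads at $X$, are present in $\mathcal G$. So an arrowhead of the witness can be missing from $\mathcal G$ only if $Q_0\,{\circ}{-}{\circ}\,Q_1\leftrightarrow Q_2$ there. Lemma 18(1) then gives $Q_2\,{*}{\to}\,Q_0$. As $\mathcal M$ is ancestral and contains $Q_0\to Q_1\leftrightarrow Q_2$, it contains $Q_0\leftrightarrow Q_2$. This would give a shorter witness.

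Hence the arrowheads of the witness are in every member. Apply Lemma 17 to $\langle Q_0,\dots,Q_j,V_1\rangle$ for $j=1,\dots,m$ in turn. It gives $Q_j\to V_1$ in every member. So $X\to V_1$ is visible in $\mathcal G$, a contradiction.

*Step 3: from a MAG to a DAG.* Let $\mathcal M$ be the MAG from Step 2, or $\mathcal G$ itself if it is a MAG. Let $\mathcal D$ be its canonical DAG with a new latent node $L$ and edges $X\leftarrow L\to V_1$. Ancestral relations among the old nodes are unchanged. To show that $\mathcal M$ represents $\mathcal D$, it remains to exclude an inducing path through $L$ between nodes $A,B$ that are nonadjacent in $\mathcal M$.

Such a path has an observed interior node. Each observed interior node is a collider, so it has a parent other than $L$ and hence an arrowhead in $\mathcal M$. It therefore has no undirected edge and is not an ancestor of $\mathbf S$. It follows that $X\to V_1$ is in $\mathcal M$. It also follows that the observed nodes form an inducing path
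$$\langle A=Q_0,\dots,Q_m=X,V_1,\dots,B\rangle$$
in $\mathcal M$ with the extra edge $X\leftrightarrow V_1$.

Let $j$ be least such that $Q_j,\dots,Q_m$ are all parents of $V_1$. If $j=0$, replace the initial part of the path by $A\to V_1$. If $j>0$, then $Q_{j-1}$ is adjacent to $V_1$, since $X\to V_1$ is invisible. As $\mathcal M$ is ancestral and $j$ is least, this edge is $Q_{j-1}\leftrightarrow V_1$, and we use it as a shortcut. Either way we get an inducing path between $A$ and $B$ in $\mathcal M$, contrary to Lemma 16(1).

In $\mathcal D$, the path $p$ becomes a causal walk. If it meets $\mathbf Z_{\le i}$, the forbidden set condition fails. Otherwise, replacing its part from $X$ to $V_1$ by $X\leftarrow L\to V_1$ gives a violation of the blocking condition. If $\mathcal G$ is plain, $\mathcal D$ has no selection nodes. ∎

For the rest of this appendix, $\mathcal G$ is an amenable CPDAG, MAG or PAG. A MAG counts as its own only member. Let $\mathbf R\supseteq\mathbf Y$ be the set of nodes with a possibly directed path to $\mathbf Y$ that avoids $\mathbf X$. Amenability gives:

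> (∗) An edge of $\mathcal G$ between $B\notin\mathbf R$ and $T\in\mathbf R$ either has an arrowhead at $B$, or is a visible edge $B\to T$ with $B\in\mathbf X$.

**Proof of Lemma 10(1).** For CPDAGs, $\mathbf S=\emptyset$ and there is nothing to prove. Otherwise, suppose that a represented DAG has a proper open walk from $X\in\mathbf X\cap\mathrm{An}(\mathbf S)$ to $\mathbf Y$. Let $X=A_0,\dots,A_m$ be its observed nodes in order. The stretches between them are inducing walks, so successive distinct nodes are adjacent in the MAG.

For $0<j<m$, the walk has an edge out of $A_j$. Following the walk in that direction gives a directed path to $\mathbf S$, to $X$, or through $A_{j+1}$. Hence $A_j\in\mathrm{An}(\{A_{j+1}\}\cup\mathbf S)$ for all $j<m$, and the corresponding edges of the MAG have tails at $A_j$. So $A_1\in\mathbf R$, and $X\to A_1$ is visible by (∗). A witness has an arrowhead at $X$, which contradicts $X\in\mathrm{An}(\mathbf S)$. ∎

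For the second part we add an intervention node, a device used by Spirtes et al. (2000), Zhang (2008a) and Chen and Mooij (2026). We join it to every node outside $\mathbf R$. An *extension* of a member is an ancestral graph obtained by adding a node $I$ and, for each $B\in\mathbf V\setminus\mathbf R$, an edge $I\to B$ or $I-B$.

**Lemma 21.** *All extensions of all members of $\mathcal G$ are Markov equivalent MAGs.*

**Proof.** The node $I$ is never a collider and has no parents. So a new inducing path between nonadjacent nodes would run from $I$ to some $T\in\mathbf R$. Its last collider would be an ancestor of $T$ that receives an arrowhead from $T$, which is impossible. Thus extensions are MAGs.

We check Lemma 17 for two extensions. Their adjacencies agree. Paths avoiding $I$ cause no difference, because the members are equivalent. An unshielded triple $\langle I,B,T\rangle$ has $T\in\mathbf R$. By (∗), it is a collider in both extensions if $\mathcal G$ has an arrowhead at $B$ on the edge to $T$, and in neither otherwise.

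Now let a path containing $I$ be discriminating for $V$ in both extensions. If $V=I$, it is a collider in neither. Otherwise the path is $\langle I,Q_1,\dots,Q_m,V,T\rangle$ with $T\in\mathbf R$. For a CPDAG there are no bidirected edges, so $V$ is a collider in neither.

For a MAG or PAG, (∗) shows that $Q_1\to T$ has a witness in $\mathcal G$. If $V$ is on the witness, then $V\to T$ in $\mathcal G$ and we are done. If not, follow the witness until it first meets $\{Q_1,\dots,Q_m\}$, and continue along the given path. The result is discriminating for $V$ in both members and has the same last three nodes. So $V$ has the same status in both. ∎

**Lemma 22.** *Let $\mathcal G$ represent $\mathcal D$, and let $X\in\mathbf X$. Form $\mathcal D^X$ by adding an observed node $I$ and the edge $I\to X$. Then the MAG of $\mathcal D^X$ is a subgraph of an extension.*

**Proof.** This is immediate for CPDAGs. Otherwise let $\mathcal M_0$ be the MAG of $\mathcal D$. The MAG of $\mathcal D^X$ agrees with $\mathcal M_0$ on $\mathbf V$. An inducing path from $I$ to $T\ne X$ has a collider at $X$, so $X\in\mathrm{An}(\{T\}\cup\mathbf S)$. Hence all edges at $I$ have a tail at $I$. Consider the extension of $\mathcal M_0$ that has $I-B$ exactly when $B\in\mathrm{An}(\mathbf S)\setminus\mathbf R$. It suffices to show that $I$ is adjacent to no $T\in\mathbf R$ in the MAG of $\mathcal D^X$.

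If it were, $\mathcal D$ would contain an inducing path $q$ from $X$ to $T$ that is into $X$, with $X\in\mathrm{An}(\{T\}\cup\mathbf S)$. By (∗), $X\to T$ has a witness $\langle Q_0,\dots,Q_m=X\rangle$ in $\mathcal M_0$. Replace each edge of the witness by an inducing path in $\mathcal D$.

For $j\ge1$, these paths are into $Q_j$. Indeed, a path out of $Q_j$ would make $Q_j$ an ancestor of the other endpoint or of $\mathbf S$, contrary to the arrowhead. Also $Q_j\in\mathrm{An}(T)$, since $Q_j\to T$ and $Q_j\notin\mathrm{An}(\mathbf S)$. Appending $q$ therefore gives an inducing walk from $Q_0$ to $T$. But these nodes are not adjacent. ∎

**Proof of Lemma 10(2).** Let the reference DAG be the canonical DAG of the member $\mathcal M$. By part (1) and Lemma 8, equation (1) holds in it.

*Step 1: the slope in $\mathcal M$.* Take a law with covariance $\Sigma$ and parameters $(\beta,\Lambda,\Omega)$ for $\mathcal M$, as in Lemma 16(3). Let $\tau^{\mathcal M}$ sum the products of the coefficients $\beta$ along the proper directed paths from $\mathbf X$ to $\mathbf Y$. By (∗), the parents of $\mathbf R$ lie in $\mathbf R\cup\mathbf X$, and no undirected edge leaves $\mathbf R$. Repeated substitution shows that
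$$\mathbf Y-\tau^{\mathcal M}\mathbf X\ \text{ is a linear function of }(e_V)_{V\in\mathbf R}.\tag{2}$$

We claim that $\alpha(\Sigma)=\tau^{\mathcal M}$. First let $\Lambda$ and $\Omega$ be strictly diagonally dominant. Then the law arises from the following linear model on the canonical DAG, given $\mathbf S=0$.

- The added nodes have unit noise variance.
- The two edges at $L_{AB}$ have coefficients of equal absolute value and product $\Omega_{AB}$. The two edges at $S_{AB}$ are chosen likewise, with product $\Lambda_{AB}$.
- An observed node $A$ with an arrowhead has noise variance $\Omega_{AA}-\sum_{B\ne A}|\Omega_{AB}|$. One without has noise precision $\Lambda_{AA}-\sum_{B\ne A}|\Lambda_{AB}|$.

In this model, the law of $(e_V)_{V\in\mathbf R}$ given $do(\mathbf x)$ and $\mathbf s$ does not depend on $\mathbf x$, because no undirected edge leaves $\mathbf R$. So the left side of (1) has slope $\tau^{\mathcal M}$, and the claim holds. Both sides of the claim are rational in the parameters and agree on an open set. Hence they agree for all parameters.

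*Step 2: the response to a shift.* Let $\mathcal D$ be any represented DAG, with a small linear model and $\Sigma=\mathrm{Cov}(\mathbf V\mid\mathbf S)$. Fix $X\in\mathbf X$, and extend the model to $\mathcal D^X$ with a small coefficient $t\ne0$ on $I\to X$.

Let $\mathcal M^+$ be the extension of $\mathcal M$ that uses $I-B$ exactly for those $B\notin\mathbf R$ without arrowheads in $\mathcal M$. By Lemmas 16(2), 22 and 21, the law of $(I,\mathbf V)$ given $\mathbf S=0$ is Markov with respect to $\mathcal M^+$. Parametrize it by Lemma 16(3).

Conditioning on $I=0$ returns the law with covariance $\Sigma$. It also gives a parametrization of that law for $\mathcal M$, with the same coefficients $\beta$ on the edges of $\mathcal M$. By Step 1, these coefficients satisfy $\tau^{\mathcal M}=\alpha(\Sigma)$.

In $\mathcal M^+$, the node $I$ has no child in $\mathbf R$ and no undirected path to $\mathbf R$. So (2) still holds, and $(e_V)_{V\in\mathbf R}$ is independent of $I$. Therefore
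$$\mathrm{Cov}(\mathbf Y,I\mid\mathbf S)=\alpha(\Sigma)\,\mathrm{Cov}(\mathbf X,I\mid\mathbf S).\tag{3}$$

*Step 3: the slope in $\mathcal D$.* Every open walk from $I$ to $\mathbf Y$ in $\mathcal D^X$ ends causally. Otherwise it leaves its last exposure $X'$ by an edge into $X'$. The preceding edge is then out of $X'$. Following the walk backwards gives a directed path from $X'$ to a collider, since the first edge is out of $I$. So $X'\in\mathrm{An}(\mathbf S)$, contrary to part (1).

By Lemma 20, equation (3) thus also holds with the slope $\tau$ of $\mathcal D$ in place of $\alpha(\Sigma)$. As $X$ varies, the vectors $\mathrm{Cov}(\mathbf X,I\mid\mathbf S)$ form a square matrix. It equals $t\,\mathrm{Id}$ when the coefficients of $\mathcal D$ vanish, so it is invertible when they are small. Hence $\alpha=\tau$ in all sufficiently small linear models on $\mathcal D$. Lemma 24 completes the proof. ∎

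## Appendix C: Proofs for Section 4

**Proof of Theorem 13.** The problem is in NP by Section 4.2. Splitting a stage and inserting empty covariate sets leaves (1) unchanged, so we may take all stages to be singletons.

The betweenness problem asks for a linear order in which the middle entry of each given triple lies between the other two. It is NP-complete (Opatrny, 1979). Each of its constraints excludes four orders of three elements. So it is NP-hard to decide, given triples $t=(a,b,c)$ of distinct elements, whether some order avoids $a<b<c$ for all of them.

Create an exposure $X_a$ for each element, and one response $Y$. For each $t=(a,b,c)$, add observed nodes $P_t,Q_t$, latent nodes $L_t,L'_t$, and the edges
$$X_b\leftarrow L_t\to P_t\leftarrow L'_t\to Q_t\to Y,\qquad P_t\to X_a,\qquad X_c\to Q_t.$$

Suppose that an order has $a<b<c$ for some $t$, and consider the set $\mathbf C$ at the stage of $X_b$. It contains $X_a$. The forbidden set condition for $X_c$ excludes $Q_t$ and $Y$ from it. If $P_t\in\mathbf C$, the first displayed path violates the blocking condition. If $P_t\notin\mathbf C$, it does so after inserting the detour $P_t\to X_a\leftarrow P_t$.

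Conversely, take an order that avoids all triples. For each $t$, enter $P_t$ just before $X_a$ and $Q_t$ just after $X_c$, omitting $Q_t$ if $X_c$ is last. The forbidden set condition holds. Consider a walk from $X_e$ to $Y$ that is open given the set $\mathbf C$ at the stage of $X_e$. We may assume that it does not return to $X_e$. There are three possible starts.

- It starts with $X_e\to Q_t$. Then $Q_t\notin\mathbf C$, so the walk is $X_e\to Q_t\to Y$.
- It starts with $X_e\leftarrow P_t$. This is impossible, since then $P_t\in\mathbf C$.
- It starts with $X_e\leftarrow L_t\to P_t$, where $t=(a,e,c)$. If $a>e$, no descendant of $P_t$ is in $\mathbf C$. The walk then follows directed edges through $X_a$ and ends causally. If $a<e$, then $c<e$, so $P_t,Q_t,X_c\in\mathbf C$. The walk cannot leave $\{L_t,P_t,L'_t,Q_t\}$ and never reaches $Y$.

So the blocking condition holds, and Theorem 5 applies. ∎

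## Appendix D: Sequential Adjustment Criterion for DAGs

This appendix proves Lemma 8 and does not use Appendices B or C. Fix a DAG, and define the following sets of nodes outside $\mathbf X\cup\mathbf S$.

- $\mathbf A_i$ contains the nodes reached from $\mathbf X_{\ge i}$ by a proper open walk whose first edge is out of $\mathbf X$.
- $\mathbf B$ contains the nodes $V$ with an open walk to $\mathbf Y$ that avoids $\mathbf X$ and either has length zero or starts with an edge out of $V$.

Put $\mathbf A_{k+1}=\mathbf F_{k+1}=\emptyset$ and $\mathbf U_{k+1}=\mathbf Y$.

**Lemma 23.**

1. *Children of $\mathbf A_i\cup\mathbf X_{\ge i}$ outside $\mathbf X\cup\mathbf S$ are in $\mathbf A_i$. Parents of $\mathbf B$ outside $\mathbf X$ are in $\mathbf B$.*
2. *Let $V,W\notin\mathbf S$ have directed paths avoiding $\mathbf X$ to the same $S\in\mathbf S$. Then each of $\mathbf A_i$ and $\mathbf B$ contains both nodes or neither. If $S$ has a parent in $\mathbf X_{\ge i}$, both are in $\mathbf A_i$.*
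3. *$\mathbf F_i=\mathbf A_i\cap\mathbf B$ and $\mathbf U_i\subseteq\mathbf B\setminus\mathbf A_i$.*

**Proof.** For (1), extend a walk by one edge. For (2), extend it by $V\to\dots\to S\leftarrow\dots\leftarrow W$, or start it with the edge from $\mathbf X_{\ge i}$ to $S$.

For (3), concatenation gives $\mathbf A_i\cap\mathbf B\subseteq\mathbf F_i$, and clearly $\mathbf F_i\subseteq\mathbf A_i$. Let $V\in\mathbf F_i$ lie on a causal walk. If the walk ends at $V$ or continues by an edge out of $V$, then $V\in\mathbf B$. Otherwise, following the walk backwards gives a directed path from $V$ to $\mathbf S$ that avoids $\mathbf X$. Going down and up this path before continuing shows $V\in\mathbf B$. The claim about $\mathbf U_i$ now follows from (1). ∎

Linear Gaussian models were used to prove completeness by Perković et al. (2018), and for the front-door formula by Freni et al. (2026b). The residual $\mathbf Y-\tau\mathbf X$ below is the one used in g-estimation (Robins, 1994).

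**Lemma 24.** *If $\alpha=\tau$ in all sufficiently small linear models, the forbidden set and blocking conditions hold. If also $\delta=\gamma$ in these models, the DAG is amenable.*

**Proof.** Define the innovations
$$\eta_i=\mathbf Z_i-E[\mathbf Z_i\mid\mathbf Z_{<i},\mathbf X_{<i},\mathbf S],\qquad \xi_i=\mathbf X_i-E[\mathbf X_i\mid\mathbf C_i,\mathbf S].$$
They are independent of one another and of $\mathbf S$. Substituting the regressions for $\mathbf Z_1,\dots,\mathbf Z_{k+1}$ into each other shows that $\mathbf Y-\alpha\mathbf X-\delta\mathbf S$ is a linear function of the $\eta_j$. It is therefore independent of $\mathbf S$ and of each $\xi_i$.

With $\alpha=\tau$, independence of $\xi_i$ and Lemma 20 give, for $X\in\mathbf X_i$ and $Y\in\mathbf Y$,
$$w_{\mathbf C_i}(X,Y)=\sum_{X'\in\mathbf X_{\ge i}}w_{\mathbf C_i}(X,X')\,\tau_{YX'}.\tag{4}$$
The left side is read as zero if $Y\in\mathbf C_i$.

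Suppose that a causal walk from $X$ to $Y$ meets $\mathbf Z_{\le i}$. Its monomial has degree one in the edges incident to $\mathbf X$. On the right of (4), it can thus arise only from the walk of length zero times a causal walk from $X$. These terms have the same sign, so the monomial occurs on the right. It does not occur on the left: either $Y\in\mathbf C_i$, or the monomial contains an edge out of $\mathbf Z_{\le i}$, which no walk counted there uses. This contradiction proves the forbidden set condition.

All causal walks from $\mathbf X_{\ge i}$ are now open given $\mathbf C_i$. So for $Y\notin\mathbf C_i$, the right side of (4) is the total weight of those walks on the left that end causally. By Lemma 20(2), there are no others. This is the blocking condition.

If also $\delta=\gamma$, independence of $\mathbf S$ gives, for each $S\in\mathbf S$,
$$w_\emptyset(S,Y)=\gamma_{YS}+\sum_{X\in\mathbf X}w_\emptyset(S,X)\,\tau_{YX}.$$
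By Lemma 20(2), every open walk from $S$ to $Y$ avoids $\mathbf X$ or ends causally. A walk violating amenability, preceded by a reversed directed path from its first node to $\mathbf S$, would do neither. ∎

**Proof of Lemma 8.** *(1) ⇒ (2).* This follows from Lemma 24.

The counterexamples can also be given binary selection variables. Fix a value $\mathbf s$ at which equation (1) fails. Replace each Gaussian $S$ by an indicator whose success probability is proportional to $f(s\mid\mathrm{pa}(S))$. Conditioning on success gives the same laws as conditioning on $\mathbf s$.

*(2) ⇒ (3).* Suppose that $V\in\mathbf F_i$ has a descendant in $\mathbf C_i\cup\mathbf X_i$. The node $V$ splits some causal walk from $\mathbf X_j$, with $j\ge i$, as $p\oplus q$. This walk avoids $\mathbf C_j$ by the forbidden set condition. Since $\mathbf C_i\cup\mathbf X_i\subseteq\mathbf C_j\cup\mathbf X_j$, there is a shortest directed path $r$ from $V$ to $\mathbf C_j\cup\mathbf X_j$, and it has positive length.

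If $r$ ends in $\mathbf C_j$, consider $p\oplus r\oplus(-r)\oplus q$. If it ends in $\mathbf X_j$, consider $(-r)\oplus q$. This walk is open given $\mathbf C_j$. After its last visit to $\mathbf X$, it either starts with an edge into $\mathbf X$ or has a collider outside $\mathbf S$. So it does not end causally, a contradiction. The descendants condition follows.

Next, suppose that a walk from $\mathbf X_i$ to $U\in\mathbf U_i\setminus\mathbf C_i$ is open given $\mathbf C_i$. If $U\notin\mathbf Y$, extend it by an edge $U\to V\in\mathbf F_i$ and then by a walk showing $V\in\mathbf B$. The added nodes lie in $\mathbf F_i\cup\mathbf S$. In either case we have a walk to $\mathbf Y\setminus\mathbf C_i$ that is open given $\mathbf C_i$, so it ends causally. Its final causal walk contains $U$. That causal walk starts in $\mathbf X_{\ge i}$, since nodes of $\mathbf X_{<i}$ occur only as colliders. Hence $U\in\mathbf F_i$, a contradiction. The separation condition follows.

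*(3) ⇒ (1).* Let $\boldsymbol\Delta_i=\mathbf F_i\setminus\mathbf F_{i+1}=(\mathbf B\cap\mathbf A_i)\setminus\mathbf A_{i+1}$. Let $\mathbf S_i$ be the set of selection nodes with a parent in $\boldsymbol\Delta_i$. Lemma 23 and the definitions give
$$\mathrm{Pa}(\boldsymbol\Delta_i\cup\mathbf S_i)\subseteq\boldsymbol\Delta_i\cup\mathbf U_i\cup\mathbf X_{\le i},\qquad\mathbf U_{i+1}\subseteq\boldsymbol\Delta_i\cup\mathbf U_i.\tag{5}$$

We claim that a directed path from $V\in\boldsymbol\Delta_i$ to $W\in(\mathbf B\setminus\mathbf A_{i+1})\cup\mathbf S$ stays within $\boldsymbol\Delta_i\cup\mathbf S_i$. It avoids $\mathbf X_{\le i}$ by the descendants condition.

- If $W\notin\mathbf S$, Lemma 23(1) shows that it also avoids $\mathbf X_{>i}$, and then that all its nodes are in $\boldsymbol\Delta_i$.
- If $W\in\mathbf S$, it avoids $\mathbf X$. Otherwise, going back from its first exposure to $V$ and on to $\mathbf Y$ would violate amenability. Lemma 23(2) now gives the claim.

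Let $\mathbf N_i$ be the set of non-descendants of $\boldsymbol\Delta_i$. It contains $\mathbf C_i\cup\mathbf X_i$ by the descendants condition, and $\mathbf U_i$ by the claim. The claim also shows that $\mathbf N_i\cup\boldsymbol\Delta_i\cup\mathbf S_i$ contains $\mathbf S$ and is closed under taking parents. The marginal density of this set is therefore the product of its factors. Hence the law of $\boldsymbol\Delta_i$ given $\mathbf N_i$ and $\mathbf S=\mathbf s$ has density
$$\pi_i\;\propto\prod_{V\in\boldsymbol\Delta_i\cup\mathbf S_i}f(v\mid\mathrm{pa}(V)).$$
This holds both observationally and under $do(\mathbf x)$. By (5), $\pi_i$ depends on the conditioning variables only through $\mathbf u_i$, $\mathbf x_{\le i}$ and $\mathbf s$.

Fix $\mathbf x$, $\mathbf s$ and a bounded function $\varphi_{k+1}$ of $\mathbf Y$. For $i=k,\dots,1$, let $\varphi_i$ be the integral of $\varphi_{i+1}$ over $\boldsymbol\Delta_i$ against $\pi_i$. By (5), it is a function of $\mathbf U_i$. For values $\mathbf c_i$ that agree with $\mathbf x$,
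$$E[\varphi_{i+1}\mid\mathbf c_i,\mathbf x_i,\mathbf s]=E[\varphi_i\mid\mathbf c_i,\mathbf x_i,\mathbf s]=E[\varphi_i\mid\mathbf c_i,\mathbf s].$$
The first equality conditions on $\mathbf N_i$, and the second uses the separation condition. Integrate against $f(\mathbf z_i\mid\mathbf z_{<i},\mathbf x_{<i},\mathbf s)$ for $i=k,\dots,1$. This shows that the expectation of $\varphi_{k+1}$ under the right side of equation (1) is $E[\varphi_1\mid\mathbf s]$. Successive conditioning on the sets $\mathbf N_i$ shows that its expectation under the left side is $E[\varphi_1\mid do(\mathbf x),\mathbf s]$.

It remains to show $f(\mathbf u_1\mid do(\mathbf x),\mathbf s)=f(\mathbf u_1\mid\mathbf s)$. By Rule 3 of the do-calculus (Pearl, 2009), it suffices that $\mathbf S$ d-separates $\mathbf X$ from $\mathbf U_1$ once the edges into $\mathbf X\setminus\mathrm{An}(\mathbf S)$ are deleted. Otherwise that graph has a proper open walk from some $X\in\mathbf X$ to some $U\in\mathbf U_1\subseteq\mathbf B\setminus\mathbf A_1$. As $U\notin\mathbf A_1$, its first edge is into $X$, so $X\in\mathrm{An}(\mathbf S)$. As $U\in\mathbf B$, it extends to a proper open walk to $\mathbf Y$. This contradicts amenability. ∎
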